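# A short proof of local mixing on abelian covers of hyperbolic surfaces with cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pan's local mixing theorem for the geodesic flow on $\mathbb Z^d$-covers of finite-area hyperbolic surfaces, for all continuous compactly supported functions and with the explicit constant. A first-order differential equation reduces the problem to functions on the surface. There, one energy inequality and one explicit test function give the asymptotics. The proof uses no symbolic dynamics, transfer operators, eigenvalue perturbation theory, or classification of unitary representations.

## 1. Introduction

### 1.1 The theorem

Let $G=\mathrm{PSL}_2(\mathbb R)$, $K=\mathrm{PSO}(2)$, $\mathbb H=G/K$ and $a_t=\operatorname{diag}(e^{t/2},e^{-t/2})$. Let $\Gamma_0<G$ be a torsion-free lattice, let $\rho:\Gamma_0\to\mathbb Z^d$ be a surjective homomorphism, and put
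$$\Gamma=\ker\rho,\qquad M=\Gamma\backslash\mathbb H,\qquad M_0=\Gamma_0\backslash\mathbb H,\qquad m_0=\operatorname{area}(M_0).$$
We normalize the Haar measure $m$ on $\Gamma\backslash G$ so that it projects to hyperbolic area on $M$.

The $j$-th cusp of $M_0$ has a neighbourhood of the form $\{z=x+iy:y>y_0\}/(z\sim z+1)$. Let $\gamma_j\in\Gamma_0$ be the element acting as $z\mapsto z+1$ in this coordinate. For $\theta\in\mathbb R^d$ put $\ell_j(\theta)=\theta\cdot\rho(\gamma_j)$, and define
$$E_{\mathrm h}=\bigcap_j\ker\ell_j,\qquad E_{\mathrm p}=E_{\mathrm h}^{\perp},\qquad h=\dim E_{\mathrm h},\qquad p=\dim E_{\mathrm p}.$$

For $\eta\in E_{\mathrm h}$, the homomorphism $\eta\cdot\rho$ vanishes on loops around the cusps. It is therefore the period homomorphism of a unique real harmonic $1$-form $w_\eta$ on the compact Riemann surface obtained by filling in the cusps. Since $e^{2\pi iz}$ is a local coordinate at a filled cusp, the hyperbolic norm of $w_\eta$ is $O(ye^{-2\pi y})$ there.

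For $\xi\in E_{\mathrm p}$ and $\eta\in E_{\mathrm h}$ set
$$Q(\xi,\eta)=\frac1{m_0}\Big(\sum_j|\ell_j(\xi)|+\int_{M_0}|w_\eta|^2\Big),\qquad 
\mathsf c=\frac1{(2\pi)^dm_0}\int_{E_{\mathrm h}}\int_{E_{\mathrm p}}e^{-Q(\xi,\eta)}\,d\xi\,d\eta .$$
The first term of $Q$ is a norm on $E_{\mathrm p}$, and the second is a positive definite quadratic form on $E_{\mathrm h}$. Hence $0<\mathsf c<\infty$. Finally, write
$$C_t(f,g)=\int_{\Gamma\backslash G}f(xa_t)\,g(x)\,dm(x).$$

**Theorem** (Pan [Pa, Theorem 1.1]). *For all $f,g\in C_c(\Gamma\backslash G)$,*
$$\lim_{t\to+\infty}t^{p+h/2}\,C_t(f,g)=\mathsf c\;m(f)\,m(g).\tag{1}$$

In the notation of [Pa], the $\ell_j$ are the residues and $Q(\xi,\eta)=\|\xi\|_{\mathrm p}+\|\eta\|_{\mathrm h}^2$. We have identified the quotient $\mathbb R^d/E_{\mathrm h}$ with $E_{\mathrm h}^\perp$. Thus $p$, $h$ and $\mathsf c$ are Pan's constants. The proof below also covers compact $M_0$, where $p=0$.

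### 1.2 Previous work

For compact $M_0$ the theorem is due to Oh and Pan [OP]. Full asymptotic expansions over a compact base were obtained by Dolgopyat, Nándori and Pène [DNP], and by Cekić, Lefeuvre and Muñoz-Thon [CLM].

Flaminio and Ravotti [FR] gave a representation-theoretic treatment of the horocycle flow over a compact base, using Ratner's method [Ra] in each irreducible representation. They note that it adapts to the geodesic flow, and leave the cusped case for further investigation.

For a general cusped base, the only proof I know of is Pan's. It uses the countable Markov coding of Stadlbauer and Ledrappier–Sarig, the thermodynamic formalism of countable shifts, and a symbolic description of Haar measure. Its analytic core is the local limit estimate [LS, Lemma 5.1], which rests on an analysis of a two-parameter family of transfer operators. Abstract local limit theorems for suspension flows [AT, MPT] likewise need a suspension model and a local limit theorem for the base map.

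The use of twisted Laplacians for homological counting goes back to Phillips–Sarnak [PS] and Katsuda–Sunada [KS]. With cusps it is due to Epstein [Ep], who analysed the lowest eigenvalue near the trivial character; see also Sharp [Sh]. That perturbation problem is singular, because the continuous spectrum attached to a cusp disappears as soon as the character is nontrivial there.

### 1.3 What is new

The contribution is the proof. It avoids both the symbolic machinery and the two substantial inputs of a spectral proof along the lines of [Ep, FR]: the eigenvalue expansion, and uniform asymptotics for matrix coefficients of irreducible representations. Three elementary arguments replace them.

1. **Reduction to the surface (Lemma 1).** If (1) holds for $K$-invariant functions, it holds for all functions. The proof is an induction using a first-order ODE.
2. **Domination (Lemma 3).** Cauchy–Schwarz and the Poincaré inequality on $M_0$ give the lower bound for twisted Laplacians that dominated convergence requires.
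3. **The limit (Lemma 4).** The rescaled twisted heat semigroups converge weakly. Pairing with one explicit function identifies the limit, without constructing any eigenfunction.

Deriving an ODE for matrix coefficients by discarding a contracted direction is an idea of Harish-Chandra; see [CM, Ra]. Identifying a weak limit by an adapted test function is in the spirit of Tartar's method in homogenization [Ta].

## 2. Notation and standard facts

Let $\Delta=-y^2(\partial_x^2+\partial_y^2)$, and let $D$ be the interior of a Dirichlet polygon for $\Gamma_0$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(D)$, and put $\mathcal E(u)=\int_D|du|^2$.

A function $u$ on $\mathbb H$ is *$\theta$-equivariant* if $u(\gamma z)=e^{i\theta\cdot\rho(\gamma)}u(z)$ for all $\gamma\in\Gamma_0$. We identify such functions with their restrictions to $D$. Let $\mathcal D_\theta\subset L^2(D)$ consist of the smooth ones whose support is compact modulo $\Gamma_0$.

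Besides the spectral theorem, we use three classical facts.

**(A) Poincaré inequality on $M_0$.** If $v$ is a compactly supported Lipschitz function on $M_0$ with mean $v_*$, then $\|v-v_*\|^2\le C\,\mathcal E(v)$. This says that $0$ is a simple isolated eigenvalue of the ordinary Laplacian of a finite-area surface [Iw, Chapters 4 and 7].

**(B) Self-adjointness.** Since $M_0$ is complete, $\Delta$ is essentially self-adjoint on $\mathcal D_\theta$ [Ch]. Denote its closure by $\Delta_\theta\ge0$. Consequently, its domain contains every smooth $\theta$-equivariant $u$ with $u,\Delta u\in L^2(D)$, and $\langle\Delta_\theta u,u\rangle=\mathcal E(u)$ on the whole domain.

**(C) Circle averages are functions of the Laplacian.** Let $S_tu(z)$ be the mean of $u$ over the circle of radius $t$ about $z$. Then $S_tu=\phi_t(\Delta_\theta)u$ for $u\in\mathcal D_\theta$, where
$$\phi_t(\lambda)=\frac2\pi\int_0^{\pi/2}\big(e^t\cos^2\tau+e^{-t}\sin^2\tau\big)^{-s}\,d\tau,\qquad s=\tfrac12-\sqrt{\tfrac14-\lambda}.\tag{2}$$

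We recall why (C) holds. The function $U(t)=S_tu$ solves Darboux's equation $U''+(\coth t)U'+\Delta U=0$ with $U(0)=u$ and $U'(0)=0$ [He, Chapter II]. Formula (2) says that $S_ty^s=\phi_t(\lambda)y^s$, and $\Delta y^s=\lambda y^s$. Hence $\phi_t(\Delta_\theta)u$ solves the same initial value problem. For the difference $U$ of the two solutions, $\|U'\|^2+\mathcal E(U)$ is nonincreasing and initially zero, so $U=0$.

## 3. Reduction to functions on the surface

**Lemma 1.** *If (1) holds for all $K$-invariant $f,g\in C_c^\infty(\Gamma\backslash G)$, then it holds for all $f,g\in C_c(\Gamma\backslash G)$.*

*Proof.* Put $\kappa=p+h/2$. Regard
$$X=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \Theta=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad V=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad Y=\Theta+V$$
as vector fields on $\Gamma\backslash G$. Their flows preserve $m$, and $[\Theta,X]=-Y$, $[\Theta,Y]=X$. Since $a_tVa_{-t}=e^{-t}V$, integration by parts gives, for $f,g\in C_c^\infty$,
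$$C_t(Vf,g)=-e^{-t}C_t(f,Vg)=O(e^{-t}).\tag{3}$$

Say that $f\in C_c^\infty$ has *weight* $n\in\mathbb Z$ if $\Theta f=inf$. We first prove (1) for $f,g$ of weights $n,n'$, by induction on $|n|+|n'|$. The case $n=n'=0$ is the hypothesis.

The element $k=\exp(\pi\Theta)$ satisfies $a_tka_t=k$, so the substitution $x\mapsto xa_tk$ gives $C_t(f,g)=(-1)^{n+n'}C_t(g,f)$. In the inductive step we may therefore assume $n\ne0$. Then $m(f)=0$, and we must show that $J(t):=C_t(f,g)$ is $o(t^{-\kappa})$.

Let $\sigma=\operatorname{sign}n$ and
$$f_1=(X-i\sigma Y)f=Xf+|n|f-i\sigma Vf.$$
By the commutation relations, $f_1$ has weight $n-\sigma$. Also $m(f_1)=0$, since $f_1$ is a derivative of $f$. The induction hypothesis gives $C_t(f_1,g)=o(t^{-\kappa})$. As $J'(t)=C_t(Xf,g)$, it follows from (3) that
$$J'(t)+|n|J(t)=o(t^{-\kappa}).$$
Solving this equation on $[t/2,t]$ gives $|J(t)|\le e^{-t/2}|J(t/2)|+o(t^{-\kappa})$. Since $J$ is bounded, the induction is complete.

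Now let $f,g\in C_c$. Fix a $K$-invariant $F\in C_c^\infty$ with $F\geq0$ and with $F=1$ on a $K$-invariant neighbourhood of both supports. Let $0<\varepsilon<1$. Mollifying, and then taking Fejér means along $K$, produces finite sums $\tilde f,\tilde g$ of smooth weight vectors with $|f-\tilde f|\le\varepsilon F$ and $|g-\tilde g|\le\varepsilon F$. Thus
$$t^\kappa\,|C_t(f,g)-C_t(\tilde f,\tilde g)|\le\varepsilon\,(\|f\|_\infty+\|g\|_\infty+1)\;t^\kappa C_t(F,F).$$
We know (1) for $(\tilde f,\tilde g)$ and for $(F,F)$. Let $t\to\infty$, and then $\varepsilon\to0$. ∎

## 4. Circle averages and the heat semigroup

**Lemma 2.** *For $t,\lambda\ge0$ we have $|\phi_t(\lambda)|\le C\exp\big(-\tfrac t2\min(\lambda,\tfrac12)\big)$. Moreover,*
$$\sup_{\lambda\ge0}|\phi_t(\lambda)-e^{-t\lambda}|\to0\qquad(t\to\infty).$$

*Proof.* The quantity $b=e^t\cos^2\tau+e^{-t}\sin^2\tau$ is at least $e^t\cos^2\tau$ and at least $e^{-t}$. Taking the geometric mean with weights $\frac34,\frac14$ gives $b\ge e^{t/2}(\cos\tau)^{3/2}$. Since $\min(\lambda,\frac12)\le\operatorname{Re}s\le\frac12$,
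$$|b^{-s}|\le \exp\big(-\tfrac t2\min(\lambda,\tfrac12)\big)\,(\cos\tau)^{-3/4}.$$
The right side is integrable in $\tau$, which proves the first claim.

For the second, it suffices to consider sequences $(t,\lambda)$ with $t\to\infty$ and $t\lambda\to q\in[0,\infty]$. If $q=\infty$, both terms tend to $0$. If $q<\infty$, then $s\to0$ and $ts\to q$, because $\lambda=s(1-s)$. Hence $b^{-s}\to e^{-q}$ for each $\tau<\pi/2$, and dominated convergence applies. ∎

## 5. A lower bound for the twisted Laplacian

**Lemma 3.** *There is $\delta>0$ such that, for all $\theta\in[-\pi,\pi]^d$,*
$$\Delta_\theta\ \ge\ \delta\Big(|\theta|^2+\sum_j|\ell_j(\theta)|\Big).$$

*Proof.* By (B), it suffices to bound $\mathcal E(u)$ from below for $u\in\mathcal D_\theta$ with $\|u\|=1$. Constants in this proof do not depend on $u$ or $\theta$.

Apply (A) to $v=|u|$, which is a function on $M_0$ with $|dv|\le|du|$ almost everywhere. For any nonempty open $\Omega\subset M_0$ we have $v_*\operatorname{area}(\Omega)^{1/2}\le\|v\|_{L^2(\Omega)}+\|v-v_*\|$, and hence
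$$1\le C_\Omega\Big(\int_\Omega|u|^2+\mathcal E(u)\Big).\tag{4}$$
For $\gamma\in\Gamma_0$ put $\varepsilon_\gamma=|e^{i\theta\cdot\rho(\gamma)}-1|\le2$, so that $\varepsilon_\gamma|u(z)|=|u(\gamma z)-u(z)|$.

*The quadratic term.* Fix $\gamma$, a smooth path $(g_\tau)_{0\le\tau\le1}$ in $G$ from the identity to $\gamma$, and a small disc $\Omega\subset D$. The fundamental theorem of calculus and Cauchy–Schwarz give
$$\varepsilon_\gamma^2\int_\Omega|u|^2\le C\int_0^1\!\!\int_{g_\tau\Omega}|du|^2\,d\tau\le C'\mathcal E(u),$$
because $\bigcup_\tau g_\tau\Omega$ meets only finitely many translates of $D$. By (4), $\varepsilon_\gamma^2\le C_\gamma\mathcal E(u)$. Let $\rho(\gamma)$ run over the standard basis of $\mathbb Z^d$. Since $\theta\in[-\pi,\pi]^d$, we obtain
$$|\theta|^2\le C\,\mathcal E(u).\tag{5}$$

*The linear terms.* Work in the $j$-th cusp and put $\varepsilon=\varepsilon_{\gamma_j}$. Since $\varepsilon|u(z)|=|u(z+1)-u(z)|$, on each horocycle we have $\varepsilon^2\int_0^1|u|^2dx\le\int_0^1|u_x|^2dx$. So for $y_1>y_0$,
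$$\varepsilon\int_0^1|u(x+iy_1)|^2dx\le\int_{y_1}^\infty\!\!\int_0^1 2\varepsilon|u||u_y|\,dx\,dy\le\int_{y_1}^\infty\!\!\int_0^1\big(|u_x|^2+|u_y|^2\big)\,dx\,dy\le\mathcal E(u).$$
Integrate over $y_0<y_1<y_0+1$ and apply (4) to this annulus. We get $\varepsilon\le C\mathcal E(u)$. The inequality $|\ell|\le|e^{i\ell}-1|+\ell^2/2$ for real $\ell$, together with (5), now gives $|\ell_j(\theta)|\le C\mathcal E(u)$. ∎

## 6. The scaling limit

**Lemma 4.** *Fix $\xi\in E_{\mathrm p}$ and $\eta\in E_{\mathrm h}$. Put $\theta_t=\xi/t+\eta/\sqrt t$ and $L_t=t\Delta_{\theta_t}$. For every $F\in L^2(D)$, as $t\to\infty$,*
$$e^{-L_t}F\ \longrightarrow\ \frac{e^{-Q(\xi,\eta)}}{m_0}\int_DF\qquad\text{weakly in }L^2(D).$$

*Proof.* Write $Q=Q(\xi,\eta)$, $w=w_\eta$ and $\ell_j=\ell_j(\xi)$.

*The test function.* Choose a smooth real closed $1$-form $\alpha$ on $M_0$ with periods $\xi\cdot\rho$. In the $j$-th cusp, $\alpha-\ell_j\,dx$ is exact. After subtracting the differentials of cut-off primitives, we may assume that $\alpha=\ell_j\,dx$ high in each cusp. Choose also a smooth function $H\ge0$ on $M_0$ equal to $|\ell_j|\,y$ high in each cusp.

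Let $A$ and $B$ be real primitives of $\alpha$ and $w$ on $\mathbb H$, and set
$$P=iA-H,\qquad v_t=\exp\Big(\frac Pt+\frac{iB}{\sqrt t}\Big).$$
Then $v_t$ is $\theta_t$-equivariant, $|v_t|\le1$, and $v_t\to1$ pointwise. Since $\Delta B=0$,
$$t\,\Delta v_t=\Big(\Delta P+|w|^2-\frac{2i}{\sqrt t}\,dP\cdot w-\frac1t\,dP\cdot dP\Big)v_t,\tag{6}$$
where the dot is the complex *bilinear* extension of the metric.

High in the $j$-th cusp, $P=i\ell_jx-|\ell_j|y+\text{const}$. There
$$\Delta P=0,\qquad dP\cdot dP=y^2(-\ell_j^2+\ell_j^2)=0,\qquad dP\cdot w=O(y^2e^{-2\pi y}).$$
So $\Delta P$, $|w|^2$, $dP\cdot w$ and $dP\cdot dP$ are all bounded functions on $M_0$. By (B), $v_t$ lies in the domain of $L_t$. By (6) and dominated convergence,
$$v_t\to1\quad\text{and}\quad L_tv_t\to W:=\Delta P+|w|^2\qquad\text{in }L^2(D).\tag{7}$$
The divergence theorem, on $M_0$ truncated along high horocycles, gives
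$$\int_{M_0}\Delta P=-\sum_j\int_0^1\partial_yP\,dx=\sum_j|\ell_j|.$$
Therefore
$$\int_D(W-Q)=0.\tag{8}$$

*Identification of the limit.* The function $R(\lambda)=(e^{-\lambda}-e^{-Q})/(\lambda-Q)$ extends continuously to $[0,\infty)$. Put $u_t=e^{-L_t}F$ and $r_t=R(L_t)F$. Both $e^{-\lambda}$ and $R(\lambda)$ are $O(1/(1+\lambda))$, so $u_t$, $r_t$, $L_tu_t$ and $L_tr_t$ are bounded in $L^2(D)$. By (B),
$$\mathcal E(u_t)+\mathcal E(r_t)=O(1/t).$$
Hence every sequence $t\to\infty$ has a subsequence along which $u_t$ and $r_t$ converge weakly, and the limits have zero distributional gradient. Since $D$ is connected, the limits are constants $u_\infty$ and $r_\infty$.

Pair the identity $u_t=e^{-Q}F+(L_t-Q)r_t$ with $v_t$:
$$\langle u_t,v_t\rangle=e^{-Q}\langle F,v_t\rangle+\langle r_t,(L_t-Q)v_t\rangle .$$
By (7), the last term tends to $\langle r_\infty,W-Q\rangle$, which vanishes by (8). Thus $m_0u_\infty=e^{-Q}\int_DF$, whatever the subsequence. ∎

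## 7. Proof of the Theorem

By Lemma 1 and bilinearity, we may take $f,g$ to be real functions in $C_c^\infty(M)$. Averaging over $K$ gives $C_t(f,g)=\int_M(S_tf)\,g$. Define
$$f_\theta(z)=\sum_{\gamma\in\Gamma\backslash\Gamma_0}e^{-i\theta\cdot\rho(\gamma)}f(\gamma z),$$
and similarly $g_\theta$. Then $f_\theta\in\mathcal D_\theta$, $(S_tf)_\theta=S_t(f_\theta)$ and $\int_Df_0=m(f)$. Only finitely many terms of the sum are nonzero on $D$, so $\theta\mapsto f_\theta\in L^2(D)$ is continuous and bounded.

Parseval's identity on $\mathbb Z^d$ and (C) give
$$C_t(f,g)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\langle\phi_t(\Delta_\theta)f_\theta,g_\theta\rangle\,d\theta .$$
Substitute $\theta=\theta_t=\xi/t+\eta/\sqrt t$, so that $d\theta=t^{-p-h/2}\,d\xi\,d\eta$:
$$t^{p+h/2}C_t(f,g)=\frac1{(2\pi)^d}\iint_{\{\theta_t\in[-\pi,\pi]^d\}}\langle\phi_t(\Delta_{\theta_t})f_{\theta_t},g_{\theta_t}\rangle\,d\xi\,d\eta.\tag{9}$$

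Fix $(\xi,\eta)$. Then $\theta_t\to0$, so by Lemma 2 the integrand equals $\langle e^{-t\Delta_{\theta_t}}f_0,g_0\rangle+o(1)$. By Lemma 4 it converges to
$$\frac{e^{-Q(\xi,\eta)}}{m_0}\,m(f)\,m(g).$$

Decrease $\delta$ so that the lower bound in Lemma 3 is at most $\frac12$ throughout the cube. We have $t\,\ell_j(\theta_t)=\ell_j(\xi)$ and $t|\theta_t|^2\ge|\eta|^2$. Lemmas 2 and 3 therefore bound the absolute value of the integrand in (9) by
$$C\exp\Big(-\frac\delta2\Big(\sum_j|\ell_j(\xi)|+|\eta|^2\Big)\Big).$$
This bound is independent of $t$ and integrable on $E_{\mathrm p}\times E_{\mathrm h}$. Dominated convergence in (9) gives (1). ∎

## References

[AT] J. Aaronson, D. Terhesiu, *Local limit theorems for suspended semiflows*, arXiv:1710.10150.

[Ch] P. Chernoff, *Essential self-adjointness of powers of generators of hyperbolic equations*, J. Funct. Anal. 12 (1973), 401–414.

[CLM] M. Cekić, T. Lefeuvre, S. Muñoz-Thon, *Decay of correlations on Abelian covers of isometric extensions of volume-preserving Anosov flows*, arXiv:2603.06379.

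[CM] W. Casselman, D. Miličić, *Asymptotic behavior of matrix coefficients of admissible representations*, Duke Math. J. 49 (1982), 869–930.

[DNP] D. Dolgopyat, P. Nándori, F. Pène, *Asymptotic expansion of correlation functions for $\mathbb Z^d$ covers of hyperbolic flows*, arXiv:1908.11504.

[Ep] C. Epstein, *Asymptotics for closed geodesics in a homology class, the finite volume case*, Duke Math. J. 55 (1987), 717–757.

[FR] L. Flaminio, D. Ravotti, *Abelian covers of hyperbolic surfaces: equidistribution of spectra and infinite volume mixing asymptotics for horocycle flows*, arXiv:2207.08263.

[He] S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.

[Iw] H. Iwaniec, *Spectral Methods of Automorphic Forms*, 2nd ed., Amer. Math. Soc., 2002.

[KS] A. Katsuda, T. Sunada, *Homology and closed geodesics in a compact Riemann surface*, Amer. J. Math. 110 (1988), 145–155.

[LS] F. Ledrappier, O. Sarig, *Fluctuations of ergodic sums for horocycle flows on $\mathbb Z^d$-covers of finite volume surfaces*, Discrete Contin. Dyn. Syst. 22 (2008), 247–325.

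[MPT] I. Melbourne, F. Pène, D. Terhesiu, *Multivariate stable mixing local limit theorem for intermittent diffeomorphisms and flows*, arXiv:2610.15720.

[OP] H. Oh, W. Pan, *Local mixing and invariant measures for horospherical subgroups on abelian covers*, Int. Math. Res. Not. 2019, no. 19, 6036–6088.

[Pa] W. Pan, *Local mixing on abelian covers of hyperbolic surfaces with cusps*, Proc. Amer. Math. Soc. 149 (2021), 2501–2514; arXiv:1712.06030.

[PS] R. Phillips, P. Sarnak, *Geodesics in homology classes*, Duke Math. J. 55 (1987), 287–297.

[Ra] M. Ratner, *The rate of mixing for geodesic and horocycle flows*, Ergodic Theory Dynam. Systems 7 (1987), 267–288.

[Sh] R. Sharp, *Uniform estimates for closed geodesics and homology on finite area hyperbolic surfaces*, Math. Proc. Cambridge Philos. Soc. 137 (2004).

[Ta] L. Tartar, *The General Theory of Homogenization: A Personalized Introduction*, Springer, 2009.
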